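\documentclass[a4paper,10pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\WF}{\mathrm{WF}}

\title{Shearlet Resolution of the Wavefront Set\\ without a Reproducing Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Grohs says that the Wavefront Set of a tempered distribution can be read off from the decay of its shearlet coefficients, for any nondegenerate Schwartz shearlet $\psi$ with infinitely many directional vanishing moments. We give a short and self-contained proof. The harder implication, from decay to regularity, is usually obtained by rebuilding the distribution from its coefficients. We show instead that each value of the localized Fourier transform is determined, up to a negligible error, by the coefficients at a single scale and a single shear. The only tool is a Taylor polynomial of $1/\hat\psi$. The same proof gives the finite order version of the theorem, with a loss of $3/4$ orders in place of $11/4+\varepsilon$.
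\end{abstract}

\tableofcontents

%------------------------------------------------
\section{Introduction}
%------------------------------------------------

\subsection{Previous work and notation}

A singularity of a bivariate function has a position and a direction, and the Wavefront Set records both. Cand\`es and Donoho \cite{CD} showed that this set can be recovered from the decay of the continuous curvelet transform. Shearlets achieve the same with the affine images of one function $\psi$. For a scale $a>0$, a shear $s\in\R$ and a position $t\in\R^2$ put
$$
	M=M_{as}:=\begin{pmatrix} a&-s\sqrt a\\ 0&\sqrt a\end{pmatrix},\qquad
	\psi_{ast}(x):=a^{-3/4}\psi\big(M^{-1}(x-t)\big).
$$

\begin{definition}
The \emph{shearlet transform} of $f$ is $\SH_\psi f(a,s,t):=\langle f,\psi_{ast}\rangle$. Its vertical counterpart is obtained by exchanging the coordinates:
$$
	\SH_{\psi^\nu}f(a,s,t):=\SH_\psi(f\circ J)(a,s,Jt),\qquad J(x_1,x_2):=(x_2,x_1).
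$$
\end{definition}

We normalize the Fourier transform by $\hat f(\xi)=\int f(x)e^{-2\pi i x\xi}dx$.

\begin{definition}\label{def:psi}
A function $\psi$ has \emph{$n$ vanishing moments in $x_1$-direction} if
$$
	\int_{\R^2}|\omega_1|^{-2n}|\hat\psi(\omega)|^2d\omega<\infty .
$$
It is \emph{nondegenerate} if $\hat\psi$ vanishes identically on neither of the half-planes $\{\omega_1>0\}$ and $\{\omega_1<0\}$.
\end{definition}

Kutyniok and Labate \cite{KL} proved that the shearlet transform resolves the Wavefront Set for a special class of bandlimited $\psi$. Grohs \cite{Grohs} then replaced the support condition by vanishing moments; see also the exposition \cite{GrohsBook}. To pass from decay to regularity, he builds a tight continuous frame on a frequency cone, estimates its low-pass window, and shows that projection onto the cone preserves regularity. He then differentiates a Radon transform of the reconstruction integral, which calls for bounds on the shearlet coefficients of line distributions.

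Later work has widened the setting. Fell, F\"uhr and Voigtlaender \cite{FFV} treat general dilation groups, and Han, Paul and Shukla \cite{HPS} treat Sobolev Wavefront Sets, both with bandlimited generators. Grohs and Kereta \cite{GK} treat continuous parabolic molecules. F\"uhr and Ghandehari \cite{FG} cover generators with vanishing moments over general groups: they first prove the bandlimited case, and then transfer the decay to other generators by a convolution on the group. The proofs known to us thus rest on a reproducing formula, and must control an integral over all scales.

{\bf Notation.} The pairing $\langle\cdot,\cdot\rangle$ is conjugate linear in its second entry. Throughout, $0<a\le1$ and $s$ stays in a bounded interval, so that
\begin{equation}\label{eq:M}
	\|M\|\lesssim a^{1/2},\qquad \|M^{-1}\|\lesssim a^{-1},\qquad
	M^T\xi=\big(a\xi_1,\ a^{1/2}(\xi_2-s\xi_1)\big).
\end{equation}
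Constants implied by $\lesssim$ and $O(\cdot)$ never depend on $a,s,t$ or on the running space and frequency variables.

\subsection{Contributions}

Our purpose is a short proof of the main theorem of \cite{Grohs} (Theorems 1.8 and 6.4 there). Directions are described by slopes $s_0\in\R\cup\{\infty\}$. Let $\D^k$ be the set of all $(t_0,s_0)$ such that
\begin{itemize}
	\item $|s_0|\le1$ and $\SH_\psi f(a,s,t)=O(a^k)$ for $(s,t)$ in a neighbourhood of $(s_0,t_0)$, or
	\item $1<|s_0|\le\infty$ and $\SH_{\psi^\nu}f(a,s,t)=O(a^k)$ for $(s,t)$ in a neighbourhood of $(1/s_0,t_0)$.
\end{itemize}
Put $\D:=\bigcap_{k\in\N}\D^k$, and let $\D_*\subseteq\D$ consist of the points at which one neighbourhood serves for all $k$. The Wavefront Set has two corresponding variants, $\WF(f)$ and $\WF_*(f)$, which are defined in Section \ref{sec:wf}.

\begin{theorem}[Resolution of the Wavefront Set]\label{thm:main}
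Let $\psi$ be a nondegenerate Schwartz function with infinitely many vanishing moments in $x_1$-direction. For every tempered distribution $f$ we have
$$
	\WF(f)^c=\D\qquad\mbox{and}\qquad \WF_*(f)^c=\D_* .
$$
\end{theorem}

Nondegeneracy is not listed in the statement in \cite{Grohs}, but it is implicit in the admissibility identity used there. It holds for every real $\psi\neq0$, and the conclusion is false for every $\psi$ that lacks it (Remark \ref{rem:nec}). So no generality is lost.

The new part of the proof is the passage from decay to regularity. Fix a point $\eta$ with $\hat\psi(\eta)\ne0$. Given a large frequency $\xi$, we choose the one pair $(a,s)$ for which $M^T\xi=\eta$. Near $\xi$, the map $f\mapsto\SH_\psi f(a,s,\cdot)$ is then a slowly varying Fourier multiplier without zeros. Such a multiplier can be inverted to any order by a polynomial, that is, by a differential operator, and differential operators do not enlarge supports. This replaces the reproducing formula and all the estimates that accompany it.

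Inverting a symbol to finite order is a classical device. It underlies the proof of microlocal elliptic regularity \cite[Section 8.3]{Hormander} and quasi-interpolation in the manner of Strang and Fix \cite{SF}. The closest argument we know is that of Kato, Kobayashi and Ito \cite{KKI} for the wave packet transform. They also multiply the transform by a cutoff in the position variable and take a Fourier transform. They then expand the cutoff and iterate an $L^2$ inequality over a chain of neighbourhoods. By expanding $1/\hat\psi$ we get a pointwise bound in one step. Our localization lemma is standard (compare \cite{FFV,KKI}), and our direct theorem is a shortened form of the argument in \cite[Section 3]{Grohs}. No result from these papers is used.

{\bf Outline.} Section \ref{sec:wf} contains the definitions and the localization lemma. Regularity is shown to imply decay in Section \ref{sec:direct}, and the converse is shown in Section \ref{sec:inverse}. In Section \ref{sec:res} we deduce Theorem \ref{thm:main} and add a version for finitely many vanishing moments.

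%------------------------------------------------
\section{The Wavefront Set}\label{sec:wf}
%------------------------------------------------

\subsection{Definition}

\begin{definition}
A pair $(t_0,s_0)$ is an \emph{$N$-regular directed point} of a tempered distribution $f$ if there are $\Phi\in C_c^\infty(\R^2)$, equal to $1$ near $t_0$, and a neighbourhood $V$ of $s_0$ in $\R\cup\{\infty\}$ with
$$
	(\Phi f)^\land(\xi)=O\big((1+|\xi|)^{-N}\big)\qquad\mbox{for }\xi_2/\xi_1\in V.
$$
The remaining pairs form the set $\WF^N(f)$, and $\WF(f):=\bigcup_{N>0}\WF^N(f)$. We write $(t_0,s_0)\notin\WF_*(f)$ if one choice of $\Phi$ and $V$ serves for all $N$.
\end{definition}

The set $\WF(f)$ is the one defined in \cite{Grohs}. The set $\WF_*(f)$ is H\"ormander's, with opposite directions identified. The two can differ where singularities of increasing smoothness accumulate, which is why we treat both.

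\subsection{Localization}

From here to the end of Section \ref{sec:inverse}, $\psi$ is a Schwartz function and $f$ is a tempered distribution. We fix $t_0\in\R^2$ and $s_0\in\R$, and for $\delta>0$ we write
$$
	B_\delta:=\{t:|t-t_0|<\delta\},\qquad Q_\delta:=(s_0-\delta,s_0+\delta)\times B_\delta,
$$
$$
	\Gamma_\delta:=\{\xi:\ \xi_1\ne0,\ |\xi_2/\xi_1-s_0|<\delta\}.
$$

\begin{lemma}\label{lem:loc}
If $\chi\in C_c^\infty(\R^2)$ equals $1$ on $B_{2\delta}$, then for every $k$
$$
	\SH_\psi f(a,s,t)=\SH_\psi(\chi f)(a,s,t)+O(a^k)\qquad\mbox{for }(s,t)\in Q_\delta .
$$
\end{lemma}

\begin{proof}
Since $f$ is tempered and $1-\chi$ vanishes on $B_{2\delta}$, there is $l\in\N$ with
$$
	|\langle(1-\chi)f,\psi_{ast}\rangle|\lesssim\max_{|\beta|\le l}\ \sup_{x\notin B_{2\delta}}(1+|x|)^l|\partial^\beta\psi_{ast}(x)| .
$$
Let $x\notin B_{2\delta}$, $t\in B_\delta$ and $y:=M^{-1}(x-t)$. Then $1+|x|\lesssim|x-t|\lesssim a^{1/2}|y|$. By \eqref{eq:M}, each derivative of $\psi_{ast}$ costs at most a factor $a^{-1}$. Hence for $|\beta|\le l$ and any $j\ge l$,
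$$
	(1+|x|)^l|\partial^\beta\psi_{ast}(x)|\lesssim a^{j/2-l-3/4}\,|y|^j\max_{|\gamma|\le l}|\partial^\gamma\psi(y)|\lesssim a^{j/2-l-3/4}.
$$
Now take $j$ large.
\end{proof}

The lemma lets us work with a compactly supported distribution $g$. Its Fourier transform is a smooth function which satisfies
\begin{equation}\label{eq:growth}
	|\hat g(\xi)|\lesssim(1+|\xi|)^r
\end{equation}
for some $r\ge0$ \cite[Theorem 7.3.1]{Hormander}. Parseval's formula then gives the absolutely convergent integral
\begin{equation}\label{eq:parseval}
	\SH_\psi g(a,s,t)=a^{3/4}\int_{\R^2}\hat g(\xi)\,\overline{\hat\psi(M^T\xi)}\,e^{2\pi i t\xi}d\xi .
\end{equation}

%------------------------------------------------
\section{A direct theorem}\label{sec:direct}
%------------------------------------------------

This implication uses the vanishing moments, but not the nondegeneracy.

\begin{theorem}[Direct Theorem]\label{thm:direct}
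Let $\psi$ have infinitely many vanishing moments in $x_1$-direction and let $N\ge0$. Suppose that $\Phi\in C_c^\infty(\R^2)$ equals $1$ on $B_{2\delta}$ and that $(\Phi f)^\land(\xi)=O((1+|\xi|)^{-N})$ on $\Gamma_{2\delta}$. Then
$$
	\SH_\psi f(a,s,t)=O(a^{N-3/4})\qquad\mbox{for }(s,t)\in Q_\delta .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:loc} it is enough to treat $g:=\Phi f$. Substituting $\omega=M^T\xi$ in \eqref{eq:parseval} yields
$$
	|\SH_\psi g(a,s,t)|\le a^{-3/4}\int_{\R^2}|\hat g(\xi)|\,|\hat\psi(\omega)|\,d\omega,
$$
where $\xi_1=\omega_1/a$ and $\xi_2/\xi_1-s=a^{1/2}\omega_2/\omega_1$. Put $p:=2N+2r$, with $r$ as in \eqref{eq:growth}.

If $\xi\in\Gamma_{2\delta}$, then $|\hat g(\xi)|\lesssim|\xi_1|^{-N}=a^N|\omega_1|^{-N}$. If not, then $a^{1/2}|\omega_2/\omega_1|\ge\delta$. This means $a^{-1}\lesssim|\omega_2/\omega_1|^2$, so that \eqref{eq:growth} and \eqref{eq:M} give
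$$
	|\hat g(\xi)|\lesssim a^{-r}(1+|\omega|)^r\lesssim a^N|\omega_2/\omega_1|^{p}(1+|\omega|)^r .
$$
In both cases $|\hat g(\xi)|\lesssim a^N|\omega_1|^{-p}(1+|\omega|)^{p+r}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
	\int\frac{(1+|\omega|)^{p+r}}{|\omega_1|^{p}}|\hat\psi|\,d\omega
	\le\Big(\int\frac{|\hat\psi|^2}{|\omega_1|^{4p}}\,d\omega\Big)^{\frac14}
	\Big(\int(1+|\omega|)^{\frac43(p+r)}|\hat\psi|^{\frac23}d\omega\Big)^{\frac34}.
\end{equation}
The first factor is finite by the vanishing moments, and the second because $\hat\psi$ decays rapidly.
\end{proof}

%------------------------------------------------
\section{An inverse theorem}\label{sec:inverse}
%------------------------------------------------

The converse uses the nondegeneracy, but not the vanishing moments.

\begin{theorem}[Inverse Theorem]\label{thm:inverse}
Let $\psi$ be nondegenerate and let $K\in\R$. Suppose that $\SH_\psi f(a,s,t)=O(a^K)$ for $(s,t)\in Q_{2\delta}$. Then every $\Phi\in C_c^\infty(B_{2\delta})$ satisfies
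$$
	(\Phi f)^\land(\xi)=O\big((1+|\xi|)^{-(K-3/4)}\big)\qquad\mbox{for }\xi\in\Gamma_\delta .
$$
\end{theorem}

\begin{proof}
Replace $f$ by $g:=\chi f$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ on $B_{4\delta}$. This does not change $\Phi f$, and by Lemma \ref{lem:loc} it preserves the hypothesis. Since $(\Phi g)^\land$ is continuous, only large $\xi\in\Gamma_\delta$ matter. We treat $\xi_1>0$ and fix $\eta$ with $\eta_1>0$ and $\hat\psi(\eta)\neq0$. For $\xi_1<0$ the proof is the same with $\eta_1<0$.

\emph{Step 1: one scale and one shear.} Given $\xi$, put
$$
	a:=\frac{\eta_1}{\xi_1},\qquad s:=\frac{\xi_2}{\xi_1}-a^{1/2}\frac{\eta_2}{\eta_1},\qquad\mbox{so that}\quad M^T\xi=\eta .
$$
On $\Gamma_\delta$ the scale $a$ is comparable to $|\xi|^{-1}$. For large $\xi$ we therefore have $a\le1$ and $|s-s_0|<2\delta$, and our task is to show that $(\Phi g)^\land(\xi)=O(a^{K-3/4})$.

\emph{Step 2: a polynomial inverse.} Let $m(z):=\overline{\hat\psi(\eta+z)}$, so $m(0)\ne0$. Fix an integer $n\ge1$ with $n/2-r\ge K-3/4$, where $r$ is as in \eqref{eq:growth}. Let $P$ be the Taylor polynomial of $1/m$ at $0$ of order $n-1$. Then
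\begin{equation}\label{eq:taylor}
	|1-P(z)m(z)|\lesssim|z|^n\qquad\mbox{for all }z\in\R^2 .
\end{equation}
Near $0$ this is Taylor's theorem. Away from $0$ it holds because $m$ is bounded and $\deg P<n$.

\emph{Step 3: testing the coefficients.} Define $\varphi$ by $\hat\varphi(-\zeta)=P(M^T\zeta)\hat\Phi(-\zeta)$. As $\|M\|\lesssim1$, this function is a linear combination, with bounded coefficients, of the derivatives of $\Phi$ of order less than $n$. So $\varphi$ is supported in $B_{2\delta}$ and $\|\varphi\|_1\lesssim1$. The hypothesis gives
$$
	I:=a^{-3/4}\int_{\R^2}\SH_\psi g(a,s,t)\,\varphi(t)\,e^{-2\pi i t\xi}dt=O(a^{K-3/4}).
$$
Insert \eqref{eq:parseval}, with the integration variable written as $\xi+\zeta$, and integrate in $t$ first. Since $M^T\xi=\eta$, we obtain
$$
	I=\int_{\R^2}\hat g(\xi+\zeta)\,(Pm)(M^T\zeta)\,\hat\Phi(-\zeta)\,d\zeta .
$$
Without the factor $Pm$, this integral is $(\hat g*\hat\Phi)(\xi)=(\Phi g)^\land(\xi)$. Hence \eqref{eq:growth}, \eqref{eq:taylor} and $\|M\|\lesssim a^{1/2}$ imply
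$$
	|(\Phi g)^\land(\xi)-I|\lesssim(1+|\xi|)^r\,a^{n/2}\int_{\R^2}(1+|\zeta|)^{r+n}|\hat\Phi(-\zeta)|\,d\zeta\lesssim a^{n/2-r}\le a^{K-3/4}.
$$
Together with the bound for $I$, this proves the claim.
\end{proof}

%------------------------------------------------
\section{Resolution of the Wavefront Set}\label{sec:res}
%------------------------------------------------

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that for all $K\ge0$
\begin{equation}\label{eq:incl}
	\WF^{K+3/4}(f)^c\subseteq\D^K\subseteq\WF^{K-3/4}(f)^c .
\end{equation}
For $|s_0|\le1$ the first inclusion is Theorem \ref{thm:direct}, and the second is Theorem \ref{thm:inverse} with any $\Phi\in C_c^\infty(B_{2\delta})$ that equals $1$ near $t_0$. For $|s_0|>1$ we apply these theorems to $f\circ J$ at $(Jt_0,1/s_0)$; this pair is $N$-regular for $f\circ J$ exactly when $(t_0,s_0)$ is $N$-regular for $f$.

Intersecting \eqref{eq:incl} over $K$ gives $\WF(f)^c=\D$. In both theorems the neighbourhoods in the conclusion depend only on $\delta$, and not on the order of decay. So the same argument gives $\WF_*(f)^c=\D_*$.
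\end{proof}

\begin{remark}\label{rem:nec}
Nondegeneracy is necessary. Suppose, say, that $\hat\psi=0$ on $\{\omega_1<0\}$, and let $\hat f$ be the indicator function of this half-plane. Then $\SH_\psi f\equiv0$. But for every $\Phi\in C_c^\infty(\R^2)$ with $\Phi(0)=1$,
$$
	(\Phi f)^\land(\xi_1,0)=\int_{\zeta_1>\xi_1}\hat\Phi(\zeta)\,d\zeta\to1\qquad\mbox{as }\xi_1\to-\infty .
$$
Thus $t_0=0$, $s_0=0$ is a point of both $\WF(f)$ and $\D_*$. The role of opposite directions in results of this kind is also discussed in \cite{FG}.
\end{remark}

For square integrable $f$, a fixed order of decay requires only finitely many conditions on $\psi$. The next result, which allows compactly supported shearlets, corresponds to \cite[Theorem 6.1]{Grohs}. There the inclusions \eqref{eq:incl} are obtained with $K+3/4+\varepsilon$ on the left and $K-11/4-\varepsilon$ on the right.

\begin{theorem}[Resolution of the Wavefront Set, finite order]\label{thm:finite}
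Let $K\ge0$ and let $R\ge4K+7$ be an integer. Suppose that $\psi$ is nondegenerate, has $R$ vanishing moments in $x_1$-direction, and satisfies $|\psi(x)|+|\hat\psi(x)|\lesssim(1+|x|)^{-R}$. Then \eqref{eq:incl} holds for every $f\in L^2(\R^2)$.
\end{theorem}

\begin{proof}
Now $g\in L^1\cap L^2$, so \eqref{eq:parseval} remains valid and \eqref{eq:growth} holds with $r=0$. The assumptions on $\psi$ were used in three further places.

Lemma \ref{lem:loc} is needed only for $k=K$. In its proof we saw that $|y|\ge ca^{-1/2}$ for some $c>0$ whenever $x\notin B_{2\delta}$. So by Cauchy--Schwarz,
$$
	|\langle(1-\chi)f,\psi_{ast}\rangle|\lesssim\|f\|_2\Big(\int_{|y|\ge ca^{-1/2}}|\psi(y)|^2dy\Big)^{1/2}\lesssim a^{(R-1)/2}\le a^K .
$$
In \eqref{eq:holder} we have $p=2K+3/2$. The first factor is finite since $R\ge2p$, and the second since $R>2p+3$. Finally, in \eqref{eq:taylor} we may take $n=\lfloor2K\rfloor+1$. Then $n<R-2$, so the decay of $\psi$ makes $\hat\psi$ a bounded $C^n$ function, which is all that \eqref{eq:taylor} requires.
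\end{proof}

%------------------------------------------------
\section{Concluding remarks}
%------------------------------------------------

\begin{itemize}
	\item {\bf Rough generators.} For $f\in L^2(\R^2)$, Theorem \ref{thm:inverse} holds for every $K$ and every compactly supported $\psi\in L^2(\R^2)$ other than $0$. Indeed, $\hat\psi$ is then bounded and real analytic, so $\psi$ is nondegenerate and \eqref{eq:taylor} holds. Formula \eqref{eq:parseval} converges by Cauchy--Schwarz, and the error in Lemma \ref{lem:loc} vanishes for small $a$. Smoothness and vanishing moments are thus needed only for the direct theorem.
	\item {\bf Other dilations.} The inverse theorem used little about shears. What mattered is that each large frequency in the cone is sent to a fixed point $\eta$ by the transpose of a matrix of polynomially small norm. We expect the argument to carry over to the groups considered in \cite{FFV,FG}, but have not worked this out.
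	\item {\bf Frames.} The frame constructions of \cite{Grohs} are of interest in their own right, and we have not reproved them. The proof above shows that the resolution of the Wavefront Set does not depend on them.
\end{itemize}

\end{document}
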